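\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)},itemsep=.5ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainresult}{Theorem}
\newtheorem{maincorollary}[mainresult]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\cp}{cap}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

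\title{Small separations in all transitive connectivity systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the small separations of every connectivity function with a transitive symmetry group come from blocks of imprimitivity and nilpotent groups of bounded rank, with optimal exponents.
As an application we characterise, for every~$k$, all large vertex-primitive graphs of rank-width at most~$k$.
The proofs rest on a Gaussian comparison inequality for separations.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the following problem.

\begin{problem}\label{problem}
For every $k$ and every notion of connectivity, describe the transitive finite structures that have a substantial separation of order~$k$.
\end{problem}

For vertex-separators in graphs there are explicit lists when $k$ is very small.
They are due to Droms, Servatius and Servatius~\cite{DSS} for $k\le2$, to Carmesin and Kurkofka~\cite{CK} for $k=3$, and to Kurkofka and Planken~\cite{KP} for $k=4$.
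Up to a few small graphs, the entries are expansions, in which the separations cut off blocks of imprimitivity, and cycles of bags.
For arbitrary~$k$, DeVos and Mohar proved a rough structure theorem.

\begin{theorem}[{\cite{DM}}]\label{thm:DM}
Let $G$ be a connected vertex-transitive finite graph, and let $A$ be a set of at most half of its vertices such that $G[A\cup N(A)]$ is connected.
If $k:=|N(A)|$ and $G$ has diameter at least $31(k+1)^2$, then $|A|\le 2k^3+k^2$ or $G$ is ring-like, with parameters bounded in terms of~$k$.
\end{theorem}

Tessera and Tointon~\cite{TT,TTiso} have since treated all dimensions: a graph in which a large set has polynomially small boundary is close to a nilpotent group.

All these results concern sparse graphs.
The connectivity of a connected vertex-transitive graph is at least two thirds of its degree, so dense graphs have no small separators.
They are decomposed by cut-rank instead, which leads to rank-width and clique-width~\cite{OS}.
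Matroids, linear codes and hypergraphs also have their own separations.
The arguments above use distances and boundaries, and a separation of small cut-rank or a separation of a matroid has no boundary.

In this paper we treat all these notions at once.
A \emph{connectivity function} on a finite set $E$ is a map $\lambda\colon2^E\to\Z$ with $\lambda(\emptyset)=0$,
\[
\lambda(X)=\lambda(E\sm X)\quad\text{and}\quad\lambda(X\cap Y)+\lambda(X\cup Y)\le\lambda(X)+\lambda(Y).
\]
We call $\lambda(X)$ the \emph{order} of~$X$.
A \emph{transitive system} is a triple $(E,\lambda,\Gamma)$ where $|E|\ge2$ and $\Gamma$ is a transitive permutation group on $E$ that preserves~$\lambda$.
It is \emph{primitive} if $\Gamma$ is primitive.

The cardinality of a side does not tell whether a separation is substantial: the cut-rank of a complete graph is at most~1, and it is invariant under every group.
We measure a side by the connectivity that it contains.
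The \emph{capacity} of $A\se E$ is
\[
\cp(A):=\max\{\lambda(X):X\se A\}.
\]
For the edge-cuts of an $r$-regular graph, $r|A|/4\le\cp(A)\le r|A|$.
Let $\mu(D)$ denote the largest order of a finite subgroup of $\mathrm{GL}_D(\Z)$.

\begin{mainresult}\label{main:structure}
For every integer $D\ge1$ and every $\varepsilon\in(0,1)$ there is a constant $C$ with the following property.
Let $(E,\lambda,\Gamma)$ be a transitive system, let $k\ge1$, and let $A\se E$ satisfy
\[
|A|\le|E|/2,\qquad\lambda(A)\le k,\qquad\cp(A)\ge Ck^{1+1/D}.
\]
Then $E$ has $\Gamma$-invariant partitions $\cP$ and $\cQ$, with $\cP$ refining $\cQ$, such that
\begin{enumerate}
\item\label{s1} $A$ differs from a union of classes of $\cP$ in at most $\varepsilon|A|$ elements;
\item\label{s2} every union of classes of $\cQ$ has order at most $\varepsilon\cp(E)$;
\item\label{s3} for every $Q\in\cQ$, the group induced by the stabiliser of $Q$ on the classes of $\cP$ in $Q$ has a nilpotent normal subgroup with at most $D$ generators and index at most $\mu(D)$.
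\end{enumerate}
\end{mainresult}

So $A$ hardly sees the inside of the classes of $\cP$, little connectivity runs between the classes of~$\cQ$, and the structure between the two partitions is nearly nilpotent.
For the edge-cuts of a connected $r$-regular graph and $\varepsilon<1/(2r)$, condition~\ref{s2} forces $\cQ=\{E\}$, and we are back at the known picture.
For primitive groups both partitions are trivial.

\begin{maincorollary}\label{main:primitive}
For every $D\ge1$ there is $c_D>0$ such that every primitive system satisfies
\[
\lambda(A)\ge c_D\cp(A)^{D/(D+1)}\qquad\text{for all $A$ with }|A|\le|E|/2,
\]
unless $\Gamma$ is an affine group $\Z_p^m\rtimes\Gamma_0$ with $p$ prime, $m\le D$ and $|\Gamma_0|\le\mu(D)$.
\end{maincorollary}

The exponent is optimal for every $D$, as cubes in the toroidal grid $\Z_p^{D+1}$ show for odd primes~$p$.
In the one-dimensional case we obtain an explicit answer to Problem~\ref{problem}, with no loss in the order.

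\begin{mainresult}\label{main:cycle}
There is a constant $C$ such that for every primitive system $(E,\lambda,\Gamma)$ and every integer $k\ge1$, at least one of the following holds:
\begin{enumerate}
\item\label{c1} every $A$ with $|A|\le|E|/2$ and $\lambda(A)\le k$ has $\cp(A)<Ck^2\sqrt{\log(k+1)}$;
\item\label{c2} $E$ is a cycle of prime length, $\Gamma$ is its rotation group or its dihedral group, and every interval of the cycle has order at most~$k$.
\end{enumerate}
\end{mainresult}

\begin{maincorollary}\label{main:rankwidth}
There is a constant $C$ such that for every integer $k\ge1$, a vertex-primitive graph with more than $2^{Ck^2\sqrt{\log(k+1)}}$ vertices has rank-width at most $k$ if and only if it is
\begin{itemize}
\item complete or edgeless, or
\item isomorphic to a circulant graph on $\Z_p$, with $p$ prime, for which there is a non-zero vector $(c_0,\dots,c_k)\in\mathbb F_2^{k+1}$ with
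\[
c_0s_y+c_1s_{y+1}+\dots+c_ks_{y+k}=0\qquad\text{for all }1\le y\le p-1-k.
\]
Here $s_y\in\mathbb F_2$ indicates whether $y$ is adjacent to~$0$.
\end{itemize}
\end{maincorollary}

Our last theorem extends the isoperimetric inequality of Babai and Szegedy~\cite{BS}, in the primitive case, to all connectivity functions.
The \emph{orbital diameter} of a primitive group is the largest diameter of a graph on $E$ whose edge set is an orbit of unordered pairs.

\begin{mainresult}\label{main:diameter}
There is $c>0$ such that every primitive system of orbital diameter $\Delta$ satisfies
\[
\lambda(A)\ge\frac{c\,\cp(A)}{\Delta\sqrt{\log(\cp(A)+2)}}\qquad\text{for all $A$ with }|A|\le|E|/2.
\]
\end{mainresult}

The factor $\sqrt{\log}$ does not occur for edge-cuts, but in general it is necessary, even for $\Delta=1$.
The \emph{binary rank} of a graph with adjacency matrix $W$ is the smaller of the ranks of $W$ and $W+I$ over~$\mathbb F_2$.
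It is a trivial upper bound for the rank-width, and it turns out to be nearly tight.

\begin{maincorollary}\label{main:widths}
There are constants $c,c'_D>0$ such that the following hold.
\begin{enumerate}
\item A vertex-primitive graph of binary rank $\varrho$ has rank-width at least $c'_D\varrho^{D/(D+1)}$, unless its automorphism group is one of the exceptions in Corollary~\ref{main:primitive}.
\item The Paley graph on $q$ vertices has rank-width at least $cq/\sqrt{\log q}$.
\item\label{w3} A doubly transitive matroid with $n$ elements and rank $r$ has branch-width at least $cm/\sqrt{\log(m+2)}$, where $m:=\min\{r,n-r\}$.
The same bound holds for the trellis state complexity of a doubly transitive linear $[n,r]$-code in every ordering of its coordinates.
\end{enumerate}
\end{maincorollary}

Reed--Muller codes of rate $1/2$ attain~\ref{w3} up to the constant.

For imprimitive groups, Theorem~\ref{main:structure} is a rough description in the spirit of Theorem~\ref{thm:DM}; we do not obtain an explicit list.
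The constants in Theorems~\ref{main:structure} and~\ref{main:cycle} are ineffective, because we use the finitary Gromov theorem of Breuillard, Green and Tao~\cite{BGT} in the sharp form of~\cite{TT}.
Theorem~\ref{main:diameter} does not depend on it.

\medskip
\noindent\textbf{More related work.}
The method of atoms, which goes back to Mader and Watkins, describes the separations of minimum order; see~\cite{BL} for invariant submodular functions.
In graphs, small boundaries yield slow growth by an averaging argument~\cite{BS,CSC}.
Our main task is to obtain slow growth when no graph is given.
The proof of Key Lemma~\ref{gauss} follows the interpolation proof of the Sudakov--Fernique inequality~\cite[\S7.2]{Ver}.
Gaussian comparison for submodular and supermodular functions is classical~\cite{MS}; see~\cite{AUV} for a recent use.

\medskip
\noindent\textbf{Organisation of this paper.}
Section~\ref{sec:families} shows that separations of small total order cannot cut a transitive system into tiny pieces.
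Section~\ref{sec:transitive} deduces Theorem~\ref{main:structure}.
Section~\ref{sec:primitive} proves Corollary~\ref{main:primitive} and Theorem~\ref{main:diameter}, and Section~\ref{sec:cycles} proves Theorem~\ref{main:cycle}.
The translation to width parameters is in Section~\ref{sec:widths}.

\medskip
\noindent\textbf{Terminology.}
See~\cite{Grohe} for connectivity functions and branch-width.
Throughout,
\[
n:=|E|,\qquad R:=\cp(E),\qquad\sigma:=R/n.
\]
A set \emph{separates} two elements if it contains exactly one of them.
Random elements of $\Gamma$ are uniform, and logarithms are natural.

\section{Analysing families of separations}\label{sec:families}

We recall three standard facts.
First, connectivity functions are non-negative, subadditive and \emph{posimodular}: $\lambda(X\sm Y)+\lambda(Y\sm X)\le\lambda(X)+\lambda(Y)$.

Second, the \emph{Lov\'asz extension} $\hat\lambda(f):=\int_{-\infty}^\infty\lambda(\{f>t\})\,dt$ is a seminorm on $\mathbb R^E$, see~\cite{Lov}.

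Third, call $b\in\Z^E$ a \emph{base vector} if $b(E)=0$ and $b(X)\le\lambda(X)$ for all $X$, where $b(X):=\sum_{x\in X}b(x)$.
By the greedy algorithm~\cite{Edm}, every $X$ has a base vector with $b(X)=\lambda(X)$.
If $b$ is a base vector, then so is $-b$.
Hence the positive and negative parts of $b$ satisfy
\begin{equation}\label{base}
b^+(X)\le\cp(X)\quad\text{and}\quad b^-(X)\le\cp(X),
\end{equation}
and for each $X$ some base vector has $b^+(X)=\cp(X)$.

\begin{keylemma}\label{gauss}
Let $\lambda$ be a connectivity function on $E$, let $X\se S\se E$, and let $C_1,\dots,C_m\se E$.
Suppose that each $x\in X$ is separated from each $y\in S\sm X$ by at least $\ell\ge1$ of the sets~$C_i$.
Then some $Y\se E$ with $Y\cap S=X$ satisfies
\[
\lambda(Y)\le\frac1{\sqrt\ell}\sum_{i=1}^m\lambda(C_i).
\]
\end{keylemma}
\begin{proof}
The map $Z\mapsto\min\{\lambda(Y):Y\cap S=Z\}$ is a connectivity function on $S$, and its value at $C_i\cap S$ is at most $\lambda(C_i)$.
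So we may assume that $S=E$, and we have to bound $\lambda(X)$.

Let $\xi_0,\dots,\xi_m$ be independent standard Gaussians, and put $U:=\sum_{i=1}^m\xi_i\mathbf 1_{C_i}$ and $V:=\sqrt\ell\,\xi_0\mathbf 1_X$.
By assumption,
\[
w_{xy}:=\Ex(U_x-U_y)^2-\Ex(V_x-V_y)^2\ge0\qquad\text{for all }x,y\in E.
\]
We claim that $\Ex\hat\lambda(V)\le\Ex\hat\lambda(U)$.

Let $F$ be the convolution of $\hat\lambda$ with a smooth probability density of compact support.
As $\hat\lambda$ is Lipschitz, $F$ has bounded first and second derivatives.
Submodularity, applied to level sets, gives $\hat\lambda(\min\{f,f'\})+\hat\lambda(\max\{f,f'\})\le\hat\lambda(f)+\hat\lambda(f')$.
The function $F$ inherits this inequality, so $\partial_x\partial_yF\le0$ for $x\ne y$.
Adding a constant to $f$ does not change $F(f)$, so $\sum_y\partial_x\partial_yF=0$ for every~$x$.
For $Z_t:=\sqrt t\,U+\sqrt{1-t}\,V$, Gaussian integration by parts yields
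\begin{align*}
\frac d{dt}\Ex F(Z_t)&=\frac12\sum_{x,y}\big(\Ex U_xU_y-\Ex V_xV_y\big)\,\Ex\,\partial_x\partial_yF(Z_t)\\
&=-\frac14\sum_{x\ne y}w_{xy}\,\Ex\,\partial_x\partial_yF(Z_t)\ \ge\ 0.
\end{align*}
The second equality uses that the Hessian has zero row sums.
So $\Ex F(V)\le\Ex F(U)$.
The claim follows as the support of the density shrinks to the origin.

Since $\hat\lambda$ is a seminorm, the claim gives $\Ex|\xi_0|\sqrt\ell\,\lambda(X)\le\Ex|\xi_0|\sum_i\lambda(C_i)$.
\end{proof}

The \emph{cells} of a family $C_1,\dots,C_m$ are the classes of elements that no $C_i$ separates.
The \emph{total order} of the family is $\sum_i\lambda(C_i)$.

\begin{corollary}\label{cells}
The order of a union of cells is at most the total order of the family.\qed
\end{corollary}

\begin{lemma}\label{glue}
If $Y_1,\dots,Y_t\se E$ are pairwise disjoint, then $R\ge\sum_i\big(\cp(Y_i)-2\lambda(Y_i)\big)$.
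\end{lemma}
\begin{proof}
If $X\se Y$ and $Z\cap Y=\emptyset$, then
\[
\lambda(X\cup Z)+\lambda(Y)\ge\lambda(X)+\lambda(Y\cup Z)\ge\lambda(X)+\lambda(Z)-\lambda(Y).
\]
Choose $X_i\se Y_i$ of order $\cp(Y_i)$.
By induction, the order of $\bigcup_iX_i$ is at least the stated sum.
\end{proof}

In a transitive system, the capacity of a set of small order is determined by its size, up to a constant factor.

\begin{lemma}\label{capacity}
In a transitive system, $\sigma|A|\le\cp(A)\le4\sigma|A|+4\lambda(A)$ for every $A\se E$.
\end{lemma}
\begin{proof}
Take a base vector with $b^+(E)=R$.
The average of $b^+(gA)$ over $g\in\Gamma$ is $\sigma|A|$, so \eqref{base} gives the lower bound.

For the upper bound, let $A\ne\emptyset$ and take a base vector with $b^+(A)=\cp(A)$.
Let $t:=\lceil n/(2|A|)\rceil$ and choose $g_1,\dots,g_t\in\Gamma$ independently at random.
Start with the sets $Y_i:=g_iA$.
If two of them meet, posimodularity allows us to delete their intersection from one of the two without raising its order.
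Repeating this, we obtain disjoint sets $Y_i$ of order at most $\lambda(A)$ such that $Y_i$ contains every element of $g_iA$ that lies in no $g_jA$ with $j\ne i$.

Given $g_i$, an element of $g_iA$ lies in another of the translates with probability at most $(t-1)|A|/n\le1/2$.
So \eqref{base}, applied to the base vector $g_ib$, gives $\Ex\cp(Y_i)\ge\cp(A)/2$.
By Lemma~\ref{glue}, $R\ge t(\cp(A)/2-2\lambda(A))$, which implies the bound.
\end{proof}

\begin{lemma}\label{smallcells}
In a transitive system with $R>0$, consider a family of total order $\Lambda$, and let $s>0$.
The proportion of the elements of $E$ whose cell has size at most $s$ is at most $4s\sigma+4\Lambda/R$.
\end{lemma}
\begin{proof}
Let $T$ be the set of these elements.
Take a base vector with $b^+(E)=R$, and let $S$ be the support of~$b^+$.
As $b$ is integral, $|S|\le R$.
Let $t:=\lceil1/(2s\sigma)\rceil$ and choose $g_1,\dots,g_t\in\Gamma$ independently at random.
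Let $Y_i$ be the union of the cells in $T$ that meet $g_iS$ but no $g_jS$ with $j\ne i$.
The sets $Y_i$ are disjoint, and they have order at most $\Lambda$ by Corollary~\ref{cells}.

A cell in $T$ meets $\bigcup_{j\ne i}g_jS$ with probability at most $(t-1)s\sigma\le1/2$, independently of~$g_i$.
Hence $\Ex\cp(Y_i)\ge\Ex\,(g_ib^+)(Y_i)\ge\sigma|T|/2$.
Lemma~\ref{glue} gives $R\ge t(\sigma|T|/2-2\Lambda)$, that is, $|T|/n\le2/t+4\Lambda/R$.
\end{proof}

\section{Analysing transitive systems}\label{sec:transitive}

Fix a transitive system with $R>0$ and a non-empty set $A$ of order at most~$k$.
Put $v:=\sigma|A|$.
For random $g\in\Gamma$, let
\[
d(x,y):=\Pr(y\notin gA\mid x\in gA)=\frac n{2|A|}\Pr(gA\text{ separates $x$ and }y).
\]
This is a $\Gamma$-invariant pseudometric on $E$ with values in $[0,1]$, and for every $x$,
\begin{equation}\label{mass}
\sum_{y\in E}\big(1-d(x,y)\big)=|A|.
\end{equation}

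For $M>0$, the \emph{random family of intensity $M$} contains, independently for each $g\in\Gamma$, a Poisson number of copies of $gA$ with mean $Mn/(|A||\Gamma|)$.
The number of its members that contain $x$ is Poisson with mean~$M$.
The number that separate $x$ and $y$ and the number that contain both are independent Poisson variables with means $2Md(x,y)$ and $M(1-d(x,y))$.
The total order $\Lambda$ of the family satisfies
\begin{equation}\label{cost}
\Ex\Lambda\le kMn/|A|=R\cdot Mk/v.
\end{equation}

\begin{keylemma}\label{key}
Let $\cQ$ be a partition of $E$, and write $Q(x)$ for the class of~$x$.
Let $M,\theta>0$ satisfy
\[
\sum_{y\notin Q(x)}e^{-2Md(x,y)}\min\{1,M(1-d(x,y))\}\le\theta\qquad\text{for all }x\in E.
\]
Then every union $X$ of classes of $\cQ$ has $\lambda(X)\le\big(9Mk/v+2e^{-M}+12\sqrt{\sigma\theta}\,\big)R$.
\end{keylemma}
\begin{proof}
Take the random family of intensity $M$, and put $s:=\sqrt{\theta/\sigma}$.
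Call $x$ \emph{bad} if at most half of its cell lies in $Q(x)$.
If $x$ is bad, then one of three events occurs.
\begin{itemize}
\item No member of the family contains $x$. This has probability $e^{-M}$.
\item The cell of $x$ has size at most $s$.
The probability of this does not depend on $x$, so it is at most $4s\sigma+4Mk/v$ by Lemma~\ref{smallcells} and~\eqref{cost}.
\item Some member contains $x$, and the cell of $x$ has at least $s/2$ elements outside $Q(x)$.
The term for $y$ in the hypothesis bounds the probability that $y$ lies in the cell of $x$ and some member contains both.
By Markov's inequality, the event has probability at most $2\theta/s$.
\end{itemize}
So $x$ is bad with probability at most $e^{-M}+4Mk/v+6\sqrt{\sigma\theta}$.

Let $Y$ be the union of the cells that have more than half of their elements in~$X$.
Every element of $X\sd Y$ is bad.
Fix a base vector with $b(X)=\lambda(X)$.
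By Corollary~\ref{cells},
\[
\lambda(X)\le b(Y)+\sum_{x\text{ bad}}|b(x)|\le\Lambda+\sum_{x\text{ bad}}|b(x)|.
\]
Now take expectations, and use \eqref{cost} and $\sum_x|b(x)|\le2R$.
\end{proof}

We need the following sharp form of the theorem of Breuillard, Green and Tao.

\begin{theorem}[Tessera and Tointon~\cite{TT}]\label{TT}
For every $D\ge1$ there are $L_D$ and $\varepsilon_D>0$ with the following property.
Let $K$ be a group with a finite symmetric generating set $S$ that contains the identity.
If $|S^L|\le\varepsilon_DL^{D+1}|S|$ for some integer $L\ge L_D$, then $K$ has normal subgroups $H\le N$ such that $H\se S^L$, the group $N/H$ is nilpotent with at most $D$ generators, and $[K:N]\le\mu(D)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main:structure}]
For $C\ge8$, Lemma~\ref{capacity} gives $v\ge(C/8)k^{1+1/D}$.
Put
\[
M:=\frac{\varepsilon v}{27k},\qquad\eta:=\frac16\Big(\frac\varepsilon{36}\Big)^2,\qquad\delta:=\Big(\frac{27}\varepsilon\Big)^{D+1}\Big(\frac8C\Big)^D.
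\]
Then $M\ge\varepsilon C/216$ and $v\le\delta M^{D+1}$.
By choosing $C$ large, we may assume that $M$ is large and $\delta\le1$ is small in terms of $D$ and~$\varepsilon$.

Let $\beta(r)$ be the size of a closed $d$-ball of radius~$r$.
Let $j$ be the largest integer with
\[
1\le j\le M/2\quad\text{and}\quad\sigma\beta(j/M)\ge\eta e^j.
\]
Put $r:=j/M$, and let $\cQ$ consist of the components of the graph that joins elements at distance at most~$r$.
If there is no such integer, put $j:=0$ and let $\cQ$ consist of the singletons.

We claim that Key Lemma~\ref{key} applies with $\theta:=6\eta/\sigma$.
If $y\notin Q(x)$ and $d(x,y)\le1/3$, then $i:=\max\{1,\lceil Md(x,y)\rceil\}$ satisfies $j<i\le M/2$.
By the choice of $j$, these elements $y$ contribute at most $\sum_{i\ge1}e^{-2(i-1)}\eta e^i/\sigma\le5\eta/\sigma$.
By \eqref{mass}, the others contribute at most
\[
Me^{-2M/3}|A|\le M^{D+2}e^{-2M/3}/\sigma\le\eta/\sigma.
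\]
This proves the claim.
Each of the three terms in Key Lemma~\ref{key} is at most $\varepsilon/3$, so \ref{s2} holds.
In particular, $\cQ$ does not consist of singletons, and hence $j\ge1$.

Next we show that the balls grow slowly.
By \eqref{mass}, $\beta(1/2)\le2|A|$.
So $\eta e^j\le2v\le2M^{D+1}$, and $r=j/M$ tends to $0$ as $M$ grows.
Thus $L:=\lfloor\varepsilon/(2r)\rfloor$ is at least $L_D$, and $M\le4jL/\varepsilon$.
Therefore
\begin{equation}\label{growth}
\frac{\beta(Lr)}{\beta(r)}\le\frac{2v}{\eta e^j}\le\frac{2\delta}\eta\Big(\frac{4j}\varepsilon\Big)^{D+1}e^{-j}L^{D+1}\le\varepsilon_DL^{D+1},
\end{equation}
since $j^{D+1}e^{-j}$ is bounded and $\delta$ is small.

Fix $x\in E$, and let $K$ be the stabiliser of $Q:=Q(x)$.
The set $S:=\{g\in\Gamma:d(x,gx)\le r\}$ is symmetric and contains the stabiliser $\Gamma_x$.
It generates $K$, because $Q$ is a component.
We have $|S|=|\Gamma_x|\beta(r)$ and $|S^L|\le|\Gamma_x|\beta(Lr)$.
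By \eqref{growth}, Theorem~\ref{TT} provides normal subgroups $H\le N$ of~$K$.

As $H\Gamma_x$ is a subgroup of $K$ that contains $\Gamma_x$, the $\Gamma$-translates of $Hx$ form a partition $\cP$ that refines~$\cQ$.
Its classes in $Q$ are the $H$-orbits in~$Q$.
So $K$ acts on them through $K/H$, which gives~\ref{s3}.

Finally, $H\se S^L$ implies that all classes of $\cP$ have $d$-diameter at most $Lr\le\varepsilon/2$.
The sum $\Sigma:=\sum_{P\in\cP}|P\cap A|\,|P\sm A|/|P|$ does not change when $A$ is replaced with~$gA$.
Averaging over $g$ gives
\[
\Sigma=\sum_{P\in\cP}\frac1{|P|}\sum_{y,z\in P}\frac{|A|}n\,d(y,z)\le\frac\varepsilon2|A|.
\]
Hence $\sum_P\min\{|P\cap A|,|P\sm A|\}\le2\Sigma\le\varepsilon|A|$, which is~\ref{s1}.
\end{proof}

\section{Analysing primitive systems}\label{sec:primitive}

We begin with the usual argument for atoms.

\begin{lemma}\label{atom}
In a primitive system, let $\emptyset\ne A\ne E$.
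Then $\cp(X)\le|X|\,\lambda(A)$ for all $X\se E$.
\end{lemma}
\begin{proof}
Let $Y$ be a smallest non-empty set of order at most $\lambda(A)$.
If a translate $gY\ne Y$ met $Y$, then $Y\sm gY$ or $gY\sm Y$ would be a smaller such set, by posimodularity.
So $Y$ is a block other than $E$, and hence a singleton.
Now use transitivity and subadditivity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:primitive}]
Let $A\ne\emptyset$ and $k:=\lambda(A)$.
By Lemma~\ref{atom} we may assume that $k\ge1$.
Take $C>\mu(D)$ as in Theorem~\ref{main:structure} for $\varepsilon=1/2$, and suppose that $\cp(A)\ge Ck^{1+1/D}$.
By primitivity, \ref{s2} forces $\cQ=\{E\}$, and \ref{s1} forces $\cP$ to consist of singletons.
So $\Gamma$ has a nilpotent normal subgroup $N$ with at most $D$ generators and index at most $\mu(D)$.

By Lemma~\ref{atom}, $|\Gamma|\ge|A|\ge C$, so $N\ne1$.
Let $V$ be a minimal normal subgroup of $\Gamma$ inside the centre of~$N$.
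Then $V$ is elementary abelian and transitive, so it is regular and equals its own centraliser.
Hence $N=V$, and $\Gamma=V\rtimes\Gamma_x$ is one of the exceptions.
\end{proof}

The next lemma uses Key Lemma~\ref{gauss} with $\ell>1$.

\begin{keylemma}\label{close}
There is a constant $C_0$ with the following property.
Let $A$ be a set of capacity $w\ge1$ in a transitive system, and let $d$ be its pseudometric.
Then there are $x\ne y$ with
\[
d(x,y)\le C_0\,\lambda(A)\sqrt{\log(w+1)}\,/\,w.
\]
\end{keylemma}
\begin{proof}
Put $k:=\lambda(A)$ and $v:=\sigma|A|$.
Let $2\delta\le1$ be the least distance between distinct elements; we may assume that $\delta>0$.
Choose an integer $\ell\ge4$ with $(1+4\ell w)e^{-\ell/4}\le1/4$ and $\ell=O(\log(w+1))$.
Take the random family of intensity $M:=\ell/\delta\ge2\ell$.
Fix a base vector $b$ with $b^+(E)=R$, and let $S$ be its support.
Call $x\in S$ \emph{bad} if it is separated from some other element of $S$ by fewer than $\ell$ members of the family.

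We claim that each $x\in S$ is bad with probability at most $1/4$.
A Poisson variable with mean $m\ge2\ell$ is less than $\ell$ with probability at most $e^{-m/8}$.
So $x$ lies in fewer than $\ell$ members with probability at most $e^{-\ell/4}$.
If $x$ lies in at least $\ell$ members and is bad, then there is $y\in S\sm\{x\}$ such that fewer than $\ell$ members separate $x$ and $y$ and some member contains both.
For fixed $y$ and $d=d(x,y)$, this has probability at most
\[
e^{-Md/4}\min\{1,M(1-d)\}\le2\ell e^{-\ell/4}(1-d).
\]
Indeed, for $d\le1/2$ we use $Md\ge\ell$ and $1\le2(1-d)$, and for $d>1/2$ we use $Me^{-M/8}\le2\ell e^{-\ell/4}$.
Moreover, by \eqref{base} and integrality,
\[
\sum_{y\in S}\big(1-d(x,y)\big)=\Ex\big(|S\cap gA|\ \big|\ x\in gA\big)\le2w.
\]
The claim follows by the choice of~$\ell$.

Let $S'$ consist of the elements of $S$ that are not bad.
Key Lemma~\ref{gauss} gives a set $Y$ with $\lambda(Y)\le\Lambda/\sqrt\ell$ and $Y\cap S'=\{x\in S':b(x)>0\}$.
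Then
\[
R\le b(Y)+\sum_{x\text{ bad}}|b(x)|\le\Lambda/\sqrt\ell+\sum_{x\text{ bad}}|b(x)|.
\]
Taking expectations and using \eqref{cost}, we get $v\le2Mk/\sqrt\ell=2k\sqrt\ell/\delta$.
By Lemma~\ref{capacity}, $w\le4v+4k\le10k\sqrt\ell/\delta$, which is the required bound on~$\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:diameter}]
We may assume that $\cp(A)\ge1$.
Take $x,y$ from Key Lemma~\ref{close}.
The orbit of $\{x,y\}$ forms a graph of diameter at most $\Delta$, so all $d$-distances are at most $\Delta\,d(x,y)$.
By \eqref{mass}, the average distance is $1-|A|/n\ge1/2$.
Hence $d(x,y)\ge1/(2\Delta)$, and the theorem follows.
\end{proof}

\section{Analysing cycles of prime length}\label{sec:cycles}

In this section, $p$ is a prime and $\lambda$ is a translation-invariant connectivity function on~$\Z_p$.
We \emph{rescale} by multiplying $\Z_p$ with a unit.
The \emph{runs} of a proper subset of $\Z_p$ are its maximal intervals.

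\begin{lemma}\label{concave}
If an interval of length $j$ with $k<j\le p/2$ has order at most $k$, then all intervals have order at most~$k$.
\end{lemma}
\begin{proof}
Let $\psi(i)$ be the order of an interval of length~$i$.
Submodularity makes $\psi$ concave, and $\psi(i)=\psi(p-i)$.
So $\psi$ is non-decreasing up to $p/2$.
As $\psi$ is integral and $\psi(j)<j$, one of its first $j$ increments is at most~$0$, and then so are all later ones.
Thus $\psi(j)$ is the maximum of~$\psi$.
\end{proof}

\begin{proposition}\label{Zp}
There is a constant $C$ with the following property.
Let $k\ge1$ be an integer, and let $A\se\Z_p$ satisfy $|A|\le p/2$, $\lambda(A)\le k$ and $\cp(A)\ge Ck^2\sqrt{\log(k+1)}$.
Then, after rescaling, all intervals have order at most~$k$.
\end{proposition}

In the following lemmas we assume this hypothesis, with $C$ sufficiently large.
By Lemma~\ref{atom}, $p\ge\cp(A)/k\ge10^{10}k$.
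Put $\zeta:=10^{-8}$ and $u:=\zeta p$.

\begin{lemma}\label{plateau}
There is an integer $\kappa\le k$ such that, after rescaling,
\begin{enumerate}
\item\label{p1} every set with size in $[u,p-u]$ has order at least $\kappa$;
\item\label{p2} some set with size in $[2u,p-2u]$ has order $\kappa$ and at most $u$ runs.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi(i):=C_1i^2\sqrt{\log(i+1)}$ for a large constant $C_1$, and let $C$ be large in terms of~$C_1$.
By Lemma~\ref{capacity}, $\varphi(k)\le\zeta\sigma|A|\le\sigma u$.
Let $\kappa\ge0$ be the least integer for which there is a non-empty set $Y$ with
\[
|Y|\le p/2,\qquad\lambda(Y)\le\kappa,\qquad\sigma|Y|\ge\varphi(\kappa).
\]
Then $\kappa\le k$, and $\kappa\ge1$ by Lemma~\ref{atom}.
By minimality,
\begin{equation}\label{lower}
\lambda(X)\ge\kappa\quad\text{whenever }0<|X|\le p/2\text{ and }\sigma|X|\ge\varphi(\kappa-1).
\end{equation}
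This implies~\ref{p1}.

We have $\cp(Y)\ge\varphi(\kappa)$, and $\sqrt{\log(w+1)}/w$ decreases with~$w$.
So Key Lemma~\ref{close} gives $t\ne0$ with
\[
\frac{|Y\sm(Y+t)|}{|Y|}\le\frac{C_0\kappa\sqrt{\log(\varphi(\kappa)+1)}}{\varphi(\kappa)}\le\frac\zeta\kappa,
\]
as $C_1$ is large.
Rescale so that $t=1$.
Then $Y$ has $q\le\zeta|Y|/\kappa\le u$ runs.

Starting with $X:=Y$, replace $X$ with $X\cup(X+1)$ as long as $|X|<2u$.
Each step adds between $1$ and $q$ elements and does not raise the number of runs.
It also keeps the order at most~$\kappa$.
Indeed, $X\cap(X+1)$ has at least $(1-\zeta/\kappa)|Y|$ elements, and $\varphi(\kappa-1)\le(1-1/\kappa)\varphi(\kappa)$.
So this intersection has order at least $\kappa$ by \eqref{lower}, and submodularity applies.
The final set satisfies~\ref{p2}.
\end{proof}

Call a set \emph{tight} if it has order $\kappa$ and its size lies in $[2u,p-2u]$.
Submodularity, posimodularity and Lemma~\ref{plateau}\,\ref{p1} give the following.

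\begin{observation}\label{uncross}
Let $X$ and $Y$ be tight.
If $X\cap Y$ and $X\cup Y$ have sizes in $[u,p-u]$, then both have order~$\kappa$.
The same holds for $X\sm Y$ and $Y\sm X$.\qed
\end{observation}

We use the Cauchy--Davenport inequality $|X+Y|\ge\min\{p,|X|+|Y|-1\}$ and a theorem of Freiman.

\begin{theorem}[{see \cite[Theorem~2.11]{Nat}}]\label{freiman}
If $Z\se\Z_p$ satisfies $|Z|\le p/35$ and $|Z+Z|\le2.4|Z|-3$, then $Z$ lies in an arithmetic progression with at most $|Z+Z|-|Z|+1$ terms.
\end{theorem}

\begin{lemma}\label{near}
There are a tight set $X$ and an arithmetic progression $I$ with $10^{-5}p\le|I|\le10^{-3}p$ and $|X\sd I|\le|I|/100$.
\end{lemma}
\begin{proof}
Let $q\le u$ be the least number of runs of a tight set.
If $B$ is tight with $q$ runs, then $B\cup(B+1)$ and $B\cap(B+1)$ have sizes $|B|\pm q$, at most $q$ runs, and order $\kappa$ by Observation~\ref{uncross}.
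So we can choose such a $B$ with $p/3-u\le|B|\le p/3$.
Let $F$ be the set of last elements of its runs.

Put $B_0:=B$ and $B_{i+1}:=B_i\cap(B_i+1)$; this deletes the first element of every run.
Let $m$ be largest with $|B_m|\ge2u$.
Then $B_0,\dots,B_m$ are tight, so each has exactly $q$ runs, and $|B_m|<3u$.
Let $\ell:=\lfloor10^{-4}p/q\rfloor\le m$, and put
\[
X:=B_{m-\ell},\qquad Z:=F-\{0,\dots,\ell-1\}.
\]
Then $Z\se X$, $|X\sm Z|<3u$, and $10^{-4}p-u\le|Z|=q\ell\le10^{-4}p$.

The function $\pi(z):=|B\sm(B+z)|$ is symmetric and subadditive, with $\pi(1)=q$.
We claim that $\pi(f-f')<2u$ for all $f,f'\in F$.
Let $B':=B+f-f'$.
The number of runs of a set is half the number of edges of the cycle $\Z_p$ that leave it.
No edge leaves more of the sets $B\sm B'$, $B'\sm B$ than of the sets $B$, $B'$.
The edge $\{f,f+1\}$ leaves $B$ and $B'$ but neither difference.
So one of the differences has fewer than $q$ runs.
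If their common size were at least $2u$, both would be tight by Observation~\ref{uncross}, contrary to the choice of~$q$.
This proves the claim.

Hence a translate of $Z+Z$ lies in $T:=\{z:\pi(z)\le s\}$, where $s:=|Z|+4u$.
Suppose that $|T|-1\ge2.002s$.
For real $y\in[s,|B|]$, the set $\{\pi\le y\}$ contains the $\lfloor y/s\rfloor$-fold sumset of~$T$.
By Cauchy--Davenport, it has at least $2.002(y-s)$ elements.
Therefore
\[
|B|^2=\sum_z\big(|B|-\pi(z)\big)=\int_0^{|B|}|\{\pi\le y\}|\,dy\ge1.001(|B|-s)^2,
\]
which is false, as $s<4\cdot10^{-4}|B|$.
So $|Z+Z|\le2.002s+1\le2.003|Z|$.
By Theorem~\ref{freiman}, $Z$ lies in a progression $I$ with $|I|\le1.004|Z|$.
Then $|X\sd I|\le0.004|Z|+3u\le|I|/100$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Zp}]
Take $X$ and $I$ from Lemma~\ref{near}, and rescale so that $I$ is an interval.
Put $N:=|I|$, $w:=\lfloor N/4\rfloor$ and $h:=\lfloor N/50\rfloor$.

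For every interval $J$ with $N\le|J|\le3N/2$, let $Y(J)$ be a tight set that minimises $|Y(J)\sd J|$ and, subject to this, is as large as possible.
The interval $J$ is the union of two translates of $I$ that share at least $N/2$ elements.
The union of the corresponding translates of $X$ is tight by Observation~\ref{uncross}.
Hence $|Y(J)\sd J|\le h$.

We claim that $J\se J'$ implies $Y\se Y'$ for all choices $Y=Y(J)$ and $Y'=Y(J')$.
Both $Y\cap Y'$ and $Y\cup Y'$ are tight, and one checks element by element that
\[
|(Y\cap Y')\sd J|+|(Y\cup Y')\sd J'|\le|Y\sd J|+|Y'\sd J'|.
\]
So $Y\cup Y'$ is a minimiser for $J'$, and it equals $Y'$ by maximality.
This proves the claim.
In particular $Y(J)$ is unique, so $Y(J+z)=Y(J)+z$.

Write $[a,b]$ for $\{a,\dots,b\}$, and let $Y_i:=Y([0,N+iw-1])$ for $i=0,1,2$.
By the claim, $Y_i+[0,w]\se Y_{i+1}$ for $i=0,1$.
With $N':=N+w-1$, it follows that
\begin{equation}\label{sandwich}
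[h,N'-h]\se Y_1\se[-h,N'+h].
\end{equation}
Indeed, for $z\in[h,N'-h]$ the set $z-[0,w]$ has more than $h$ elements in $[0,N-1]$, so it meets~$Y_0$.
For $z\in Y_1$, the set $z+[0,w]$ lies in $Y_2$, so it has at most $h$ elements outside $[0,N'+w]$.

Let $f:=\sum_{i=0}^{w-1}\mathbf 1_{Y_1+i}$.
Its support lies in a short interval, so we may regard it as a function on~$\Z$.
We have $f(z)-f(z-1)=\mathbf 1_{Y_1}(z)-\mathbf 1_{Y_1}(z-w)$.
By \eqref{sandwich} and $w\ge2h$, this is non-negative for $z\le N'-h$ and non-positive for larger~$z$.
Moreover, $f=w$ on $[h+w-1,N'-h]$.
So the sets $\{f\ge i\}$ for $i=1,\dots,w$ are intervals with lengths between $N/2>k$ and $p/2$.
Their orders sum to $\hat\lambda(f)\le w\kappa$.
Thus one of them has order at most $\kappa\le k$, and Lemma~\ref{concave} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:cycle}]
Suppose that \ref{c1} fails for a large constant~$C$.
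By Corollary~\ref{main:primitive} with $D=1$, we have $\Gamma=\Z_p\rtimes\Gamma_0$ with $|\Gamma_0|\le\mu(1)=2$.
Now Proposition~\ref{Zp} gives~\ref{c2}.
\end{proof}

\section{Appendix: Analysing rank-width and matroids}\label{sec:widths}

Every branch-decomposition of $E$, and every linear ordering of $E$, displays a set $A$ with $n/3\le|A|\le n/2$.
In a transitive system, such a set satisfies
\begin{equation}\label{balanced}
\cp(A)\ge R/3
\end{equation}
by Lemma~\ref{capacity}.
So it remains to compute~$R$.
The \emph{cut-rank} of a vertex set $X$ in a graph with adjacency matrix $W$ is the rank of $W[X,E\sm X]$ over~$\mathbb F_2$.
Rank-width is the branch-width of this connectivity function.

\begin{lemma}\label{binary}
For the cut-rank of a vertex-transitive graph of binary rank $\varrho$, we have $R\le\varrho\le9R$.
\end{lemma}
\begin{proof}
The first inequality is clear.
Choose disjoint sets $X,Y$ of size $R$ such that $W[X,Y]$ is invertible, and let $Z:=E\sm(X\cup Y)$.
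For distinct $z,z'\in Z$, the matrix $W[X\cup\{z\},Y\cup\{z'\}]$ has rank~$R$.
So the Schur complement of $W[X,Y]$ in $W[X\cup Z,Y\cup Z]$ is diagonal.
Hence there is $U\se Z$ such that $W+I_U$ has rank at most $3R$, where $I_U$ is the diagonal matrix with diagonal~$\mathbf 1_U$.

For every automorphism $g$, the matrix $W+I_{gU}$ has the same rank, so $|U\sd gU|\le6R$.
The average of $|U\sd gU|$ is $2|U|(n-|U|)/n\ge\min\{|U|,n-|U|\}$.
So $W$ or $W+I$ has rank at most $9R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:rankwidth}]
In a circulant graph on $\Z_p$, the cut-rank of the interval $\{-k,\dots,0\}$ is the rank of the matrix $(s_{y+i})$ with $0\le i\le k$ and $1\le y\le p-1-k$.
So the recurrence holds if and only if this interval has order at most~$k$.

($\Leftarrow$).
Complete and edgeless graphs have rank-width at most~1.
In the circulant case, all intervals have order at most $k$ by Lemma~\ref{concave}, so the natural ordering has width at most~$k$.

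($\Rightarrow$).
Apply Theorem~\ref{main:cycle}.
Outcome \ref{c2} gives the recurrence.
In outcome \ref{c1}, \eqref{balanced} and Lemma~\ref{binary} give $\varrho=O(k^2\sqrt{\log(k+1)})$, so we may assume that $n>2^\varrho$.
Then $W$ or $W+I$ has two equal rows.
By primitivity all its rows are equal, so the graph is edgeless or complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:widths}]
(i) We combine Corollary~\ref{main:primitive}, Lemma~\ref{binary} and~\eqref{balanced}.

(ii) The orbits of pairs in a Paley graph are its edges and its non-edges, so $\Delta=2$.
The ranks of $W$ and $W+I$ sum to at least $q$, and they differ by at most one because the graph is self-complementary.
So $\varrho\ge(q-1)/2$, and we apply Lemma~\ref{binary}, \eqref{balanced} and Theorem~\ref{main:diameter}.

(iii) Here $\lambda(X)=\operatorname{rk}(X)+\operatorname{rk}(E\sm X)-r$ and $\Delta=1$.
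By duality we may assume that $2r\le n$.
Averaging a basis over the group gives $\operatorname{rk}(X)\ge r|X|/n$, so $2(r-\operatorname{rk}(X))\le|E\sm X|$ for all~$X$.
By Edmonds' base packing theorem there are two disjoint bases.
Hence $R=r=m$, and we apply \eqref{balanced} and Theorem~\ref{main:diameter}.
For a code, the trellis state complexity is the largest order of an initial segment of the coordinates.
\end{proof}

Finally, consider the doubly transitive Reed--Muller code $\mathrm{RM}(t,2t+1)$, of length $n=2^{2t+1}$ and dimension $n/2$.
Its restriction to an affine hyperplane $A$ is $\mathrm{RM}(t,2t)$, of dimension $n/4+\frac12\binom{2t}t$.
So $\lambda(A)=\binom{2t}t=O(n/\sqrt{\log n})$, while $\cp(A)\ge n/4$.
This shows that the factor $\sqrt{\log}$ in Theorem~\ref{main:diameter} is necessary.
The trellis state complexity of this code is $\sum_{i\le t}\binom{2i}i=O(n/\sqrt{\log n})$ in the standard ordering~\cite{BB}, so Corollary~\ref{main:widths}\,\ref{w3} is sharp as well.

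\end{document}
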